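\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QGrz}{\mathbf{QGrz}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Done}{\mathsf{Done}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Dead}{\mathsf{Dead}}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pass}{\mathrm{Pass}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fB}{\mathfrak{B}}
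\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}

\title{The Intuitionistic Fragment of the Predicate Grzegorczyk Logic Is Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45, 03B55, 03B20, 03C90}
\keywords{Modal logic, predicate logic, G\"odel translation, modal companion, Grzegorczyk logic, finite axiomatizability}

\begin{document}

\begin{abstract}
We prove that the predicate Grzegorczyk logic $\QGrz$ is not a modal companion of any finitely axiomatizable superintuitionistic predicate logic. For each $k\ge1$ we exhibit a formula with $(k+1)$-ary predicate letters whose G\"odel translation is provable in $\QGrz$, but which does not follow intuitionistically from the formulas of smaller arity with this property. The same holds for every logic between $\QGrz$ and $\mathbf{QGrz.2}$ with the Barcan formula. The proof compares two infinite Kripke models by a local back-and-forth argument.
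\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Grzegorczyk \cite{Grz67}, the G\"odel translation embeds the intuitionistic propositional calculus $\mathbf{IPC}$ faithfully into the modal logic $\mathbf{Grz}$. The Blok--Esakia theorem adds that taking intuitionistic fragments is a lattice isomorphism from the normal extensions of $\mathbf{Grz}$ onto the extensions of $\mathbf{IPC}$ (see, e.g., \cite[Sec.~9.6]{CZ97}). In particular, a finitely axiomatizable extension of $\mathbf{Grz}$ always has a finitely axiomatizable intuitionistic fragment.

It has long been unclear how much of this survives the addition of quantifiers. Rasiowa and Sikorski \cite{RS53} showed that $\mathbf{QS4}$ is a modal companion of the intuitionistic predicate calculus $\IQC$. Pankratyev \cite{Pan89} claimed the same for $\QGrz$. His argument depends on a translation of Flagg and Friedman \cite{FF86} whose faithfulness was later disproved by Inou\'e \cite{Ino92}, and this reopened the question (see \cite[Rem.~2.11.13]{GSS09}).

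Most of the subsequent progress concerns formulas with one variable. Bezhanishvili and Khan \cite{BK24} proved that the monadic logic $\mathbf{MGrz}$ has the finite model property and axiomatizes the one-variable fragment of $\QGrz$. It follows that the translation into $\QGrz$ is faithful on one-variable formulas. Bezhanishvili and Carai showed that the Blok--Esakia theorem and Esakia's theorem on the greatest companion both fail in the monadic setting \cite{BC24a,BC24b}, and that the latter is restored by adding one axiom, the monadic Casari formula \cite{BC25}. For the full language, Rybakov \cite{Ryb26} recently proved that $\IQC$ is incomplete with respect to Noetherian Kripke bundles. However, the translations of his separating formulas are not theorems of $\QGrz$, and he leaves the question open.

The underlying problem is to identify the intuitionistic fragment $\rho\QGrz$, that is, the logic of which $\QGrz$ \emph{is} a modal companion. A short argument shows that this logic is not $\IQC$ (Example~\ref{exm:two}). One might then expect, as in \cite{BC25}, that a few more axioms will restore the correspondence. We prove that no finite set of axioms can do so, and neither can any set using boundedly many variables or predicate letters of bounded arity. Call the \emph{width} of a formula the largest number of distinct variables in one of its atomic subformulas, and let $\mathbf{BF}$ be the Barcan formula.

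\begin{thm}\label{thm:intro}
Let $\mathbf M$ be a predicate modal logic with $\QGrz\subseteq\mathbf M\subseteq\mathbf{QGrz.2}+\mathbf{BF}$. For each $k\ge1$, the logic $\rho\mathbf M$ contains a formula of width $k+1$ that is not derivable in $\IQC$ from the substitution instances of the formulas of width at most $k$ in $\rho\mathbf M$. Consequently, $\mathbf M$ is not a modal companion of any finitely axiomatizable superintuitionistic predicate logic.
\end{thm}

The separating formula $J_k$ expresses an induction along a chain of levels. The Grzegorczyk axiom carries out this induction for a statement whose quantifiers range over the current world only, something an intuitionistic formula has no direct way to express. We refute $J_k$ in a model $\fB$ with a long finite chain. Since the axioms of a logic are schemes, we must then verify in $\fB$ their substitution instances, which may have any complexity and any number of parameters. For this we compare $\fB$ with a model of $\QGrz$ in which the chain is cut at one level. The cut is visible only through a relation among $k+1$ elements, so an axiom of width $k$ cannot detect it, provided it is placed far from the parameters.

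Several ingredients are borrowed. The induction step of $J_k$ has the shape of a morphism in de Paiva's Dialectica categories \cite{dP89}. The back-and-forth conditions are those of the constant domain asimulations of Mints, Olkhovikov, and Urquhart \cite{MOU13}, combined with the shrinking neighborhoods of Gaifman's locality method \cite{Gai82}. Our models of $\QGrz$ are stabilizing in the sense of \cite{Ryb26}, and their worlds come from Fra\"{\i}ss\'e's construction (see, e.g., \cite[Sec.~7.1]{Hod93}). The general plan of using bad structures that look good locally goes back to Monk \cite{Mon69}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:formulas} we define $J_k$ and prove its translation in $\QGrz$. Sections~\ref{sec:conf} and~\ref{sec:windows} introduce the structures that serve as worlds and establish their local extension properties. In Section~\ref{sec:models} we build the frames and refute $J_k$. Section~\ref{sec:local} contains the back-and-forth argument, and Section~\ref{sec:main} the proof of the main result. Section~\ref{sec:concl} lists some open problems.

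\section{Predicate logics and the G\"odel translation}\label{sec:prelim}

Our languages have countably many predicate letters of each arity, and no equality, constants, or function symbols. Superintuitionistic and modal predicate logics are understood as in \cite[Sec.~2.6]{GSS09}. In particular, they are closed under the substitution of a formula $\alpha(\bar x,\bar z)$ for a letter $A(\bar x)$, where the extra free variables $\bar z$ are called \emph{parameters}. Substitution commutes with the other rules. Therefore, a formula belongs to $\IQC+\Gamma$ iff it is derivable in $\IQC$ from the universal closures of finitely many substitution instances of members of $\Gamma$.

\begin{defn}\ 
\begin{enumerate}
\item The \emph{G\"odel translation} $(-)^t$ commutes with $\bot,\wedge,\vee,\exists$ and satisfies
\[
A(\bar x)^t=\Box A(\bar x),\qquad(\varphi\to\psi)^t=\Box(\varphi^t\to\psi^t),\qquad(\forall x\varphi)^t=\Box\forall x\varphi^t.
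\]
\item For a predicate modal logic $\mathbf M\supseteq\mathbf{QS4}$, let $\rho\mathbf M=\{\varphi\mid\mathbf M\vdash\varphi^t\}$. This is a superintuitionistic predicate logic, called the \emph{intuitionistic fragment} of $\mathbf M$, and $\mathbf M$ is a \emph{modal companion} of it.
\end{enumerate}
\end{defn}

All Kripke models below are based on a preorder $\le$ and have expanding domains. We write $w\models\theta$ for modal truth and $w\Vdash\varphi$ for $w\models\varphi^t$. If the valuation is hereditary, then $\Vdash$ is the usual intuitionistic forcing.

\begin{defn}\cite[Sec.~4]{Ryb26}
A Kripke model is \emph{stabilizing} if, whenever a modal formula $\theta$ with parameters is true at $w$, there is $v\ge w$ with $v\models\theta\wedge\Box(\neg\theta\to\Box\neg\theta)$.
\end{defn}

This condition says that all instances of the Grzegorczyk axiom are true in the model, so the usual Henkin construction gives the following.

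\begin{thm}\cite[Prop.~4.1, Thm.~4.2]{Ryb26}\label{thm:stab}
A formula is a theorem of $\QGrz$ iff it is true in all stabilizing models.
\end{thm}

We use the Grzegorczyk axiom only through the next lemma.

\begin{lem}\label{lem:alt}
Suppose that, in a stabilizing model, $\alpha\to\Diamond\beta$, $\beta\to\Diamond\alpha$, and $\neg(\alpha\wedge\beta)$ are true at all $v\ge w$. Then $\alpha$ is false at all $v\ge w$.
\end{lem}

\begin{proof}
Otherwise some $v\ge w$ satisfies $\alpha\wedge\Box(\neg\alpha\to\Box\neg\alpha)$. Choose $v'\ge v$ satisfying $\beta$. Then $v'$ satisfies $\neg\alpha$, hence $\Box\neg\alpha$, contradicting $\beta\to\Diamond\alpha$.
\end{proof}

\begin{exm}\label{exm:two}
The formula
\[
\forall x\forall y\,(A(x)\vee B(y))\to\neg\neg(\forall xA(x)\vee\forall yB(y))
\]
belongs to $\rho\QGrz$. Indeed, above a world forcing both the antecedent and $\neg(\forall xA\vee\forall yB)$, the formulas $\exists x\neg\Box A(x)$ and $\exists y\neg\Box B(y)$ would be incompatible and cofinally true, contrary to Lemma~\ref{lem:alt}. It is not a theorem of $\IQC$. To see this, give the world $m$ of $(\omega,\le)$ the domain $\{0,\dots,m\}$, let $A(a)$ hold at $m$ iff $a<m$ or $m$ is odd, and let $B(a)$ hold at $m$ iff $a<m$ or $m$ is even.
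\end{exm}

The upper bound in Theorem~\ref{thm:intro} can be raised to the following logic.

\begin{defn}
Let $\QGrz^\top$ be the set of modal formulas all of whose substitution instances are true in every stabilizing model that has a constant domain and is based on a poset with a greatest point.
\end{defn}

This is a predicate modal logic. It contains $\QGrz$ and every formula valid on all constant domain frames with a greatest point. Thus, $\mathbf{QGrz.2}+\mathbf{BF}\subseteq\QGrz^\top$.

\section{The formulas $J_k$}\label{sec:formulas}

Fix $k\ge1$, and let $\bar u,\bar u'$ be $k$-tuples of variables. We use a nullary letter $\R$, unary letters $\C_0,\C_1,\Done$, binary letters $\Link,\Path$, and $(k+1)$-ary letters $\Obj,\Dead$.

The intended reading is as follows. At each level $i$ there are paths $y$, and to a path there are objections $\bar u$, which may be dead. A link $s$ of the next level extends a path, and it is live as long as $\Done(s)$ fails. A counter stands at $i$ when $\C_0(i)$ or $\C_1(i)$ holds, according to the parity of $i$, and $\Done(i)$ fails. The letter $\R$ plays the role of falsum. Set
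\begin{align*}
\Start(i)&=\exists y\,\big(\Path(i,y)\wedge\forall\bar u\,(\Obj(y,\bar u)\to\Dead(y,\bar u))\big),\\
\End(i)&=\forall y\,\big(\Path(i,y)\to\exists\bar u\,(\Obj(y,\bar u)\wedge(\Dead(y,\bar u)\to\R))\big),\\
\Pass(y,s,z)&=\forall\bar u\,\big(\Obj(z,\bar u)\to\exists\bar u'\,(\Obj(y,\bar u')\wedge(\Dead(y,\bar u')\to\Dead(z,\bar u)\vee\Done(s)))\big),\\
\Step(i,j)&=\big(\forall s\,(\Link(j,s)\to\Done(s))\to\R\big)\\
&\qquad\wedge\forall s\forall y\,\big(\Link(j,s)\wedge\Path(i,y)\to\exists z\,(\Path(j,z)\wedge\Pass(y,s,z))\big).
\end{align*}

\begin{defn}
Let $\Phi$ be the conjunction of the sentences
\begin{gather}
\forall x\,(\R\to\Done(x)),\label{ax1}\\
\forall i\forall j\,\big(\C_0(i)\wedge\C_1(j)\to\Done(i)\vee\Done(j)\big),\label{ax2}\\
\forall i\,\Big(\C_p(i)\to\End(i)\vee\exists j\,\big(\Step(i,j)\wedge((\C_{1-p}(j)\to\Done(j))\to\Done(i))\big)\Big)\quad(p=0,1),\label{ax3}
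\end{gather}
and let $J_k=\Phi\to\forall i\,\big(\C_0(i)\wedge\Start(i)\to\Done(i)\big)$.
\end{defn}

The sentence $J_k$ has width $k+1$ and does not contain $\bot$.

\begin{thm}\label{thm:provable}
$\QGrz\vdash J_k^t$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:stab}, it suffices to consider a stabilizing model. Suppose that $w\Vdash\Phi\wedge\C_0(i_0)\wedge\Start(i_0)$ and $w\not\Vdash\Done(i_0)$. We work at the worlds above $w$. In the following \emph{modal} formulas, each atom stands for its boxed version, and the connectives and quantifiers are classical:
\begin{align*}
\theta(i)&=\exists y\,\big(\Path(i,y)\wedge\forall\bar u\,(\Obj(y,\bar u)\to\Dead(y,\bar u))\big),\\
\lambda(j)&=\exists s\,(\Link(j,s)\wedge\neg\Done(s)),\\
\cof\alpha&=\Box(\neg\R\to\Diamond(\neg\R\wedge\alpha)).
\end{align*}
We make three observations.

(a) \emph{If $\cof\alpha$ and $\cof\beta$ are true at $v$, then so is $\cof(\alpha\wedge\beta)$.} Otherwise there is $v'\ge v$ satisfying $\neg\R$ above which $\neg\R\wedge\alpha$ and $\neg\R\wedge\beta$ are incompatible. Above $v'$, each of these two formulas implies the possibility of the other. By Lemma~\ref{lem:alt}, $\neg\R\wedge\alpha$ is false everywhere above $v'$, contradicting $\cof\alpha$.

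(b) \emph{If $v\Vdash\Step(i,j)$ and $v\models\cof\theta(i)$, then $v\models\cof\theta(j)$.} By the first conjunct of $\Step(i,j)$, every $v'\ge v$ at which $\R$ fails sees a world satisfying $\lambda(j)$. By \eqref{ax1}, $\R$ fails there too. Thus, $v\models\cof\lambda(j)$, and so $v\models\cof(\theta(i)\wedge\lambda(j))$ by (a). Now let $y$ and $s$ witness $\theta(i)\wedge\lambda(j)$ at some $v'\ge v$. The second conjunct gives $z$ with $v'\Vdash\Path(j,z)\wedge\Pass(y,s,z)$. If $\Obj(z,\bar u)$ holds at $v'$, take the corresponding $\bar u'$. Then $\Dead(y,\bar u')$ holds by the choice of $y$, and $\Done(s)$ fails, so $\Dead(z,\bar u)$ holds. Hence, $v'\models\theta(j)$.

(c) \emph{If $v\Vdash\End(i)$ and $v\models\cof\theta(i)$, then $v\Vdash\R$.} This is because $\theta(i)$ implies $\R$ at every world forcing $\End(i)$.

For $p=0,1$, let $\alpha_p=\exists i\,(\C_p(i)\wedge\neg\Done(i)\wedge\cof\theta(i))$. From $w\Vdash\Start(i_0)$ we get $w\models\Box\theta(i_0)$, so $w\models\alpha_0$. By \eqref{ax2}, $\alpha_0$ and $\alpha_1$ are incompatible above $w$.

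Suppose $i$ witnesses $\alpha_p$ at $v\ge w$. Then $v\not\Vdash\R$ by \eqref{ax1}, so $v\not\Vdash\End(i)$ by (c). Therefore, \eqref{ax3} gives $j$ such that $v\Vdash\Step(i,j)$ and $v\not\Vdash\C_{1-p}(j)\to\Done(j)$. By (b), $\cof\theta(j)$ is true at $v$, and hence everywhere above $v$. Thus, $v\models\Diamond\alpha_{1-p}$. This contradicts Lemma~\ref{lem:alt}.
\end{proof}

\section{Configurations}\label{sec:conf}

In addition to $k$, fix $n\ge2$. We call $0,\dots,n$ \emph{levels}. For each level $i\ge1$ we fix an uncountable set of \emph{links} of level $i$, these sets being pairwise disjoint.

\begin{defn}
A \emph{structure} $X$ consists of countable, possibly empty, sets $S_1,\dots,S_n$ of links of the respective levels, together with a division of its links and objections into \emph{live} and \emph{dead} ones. Here:
\begin{enumerate}
\item A \emph{path} of level $i$ is a member of $Y_i=S_1\times\dots\times S_i$. The only path of level $0$ is the empty path. For a path $x$, we write $x_i$ for its link of level $i$ and $x|i$ for its initial segment of level $i$.
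\item An \emph{objection} of level $i$ is a tuple $(y;x^1,\dots,x^k)$ with $y\in Y_i$ and $x^1,\dots,x^k\in Y_n$.
\item For $1\le\ell\le k$, an \emph{$\ell$-share} of level $i$ is a triple $(\ell,i,x)$ with $x\in Y_n$.
\end{enumerate}
The \emph{elements} of $X$ are its links, paths, and shares. An element or objection \emph{involves} the links that occur in it.
\end{defn}

An objection is not an element. It is represented by $k+1$ elements, namely $y$ and the shares $(\ell,i,x^\ell)$.

Suppose that all links of $X$ are links of $X'$. We write $X\subseteq X'$, and call $X$ a \emph{substructure} of $X'$, if each link and objection of $X$ has the same status in $X'$ as in $X$. We write $X\le X'$ if each link and objection that is dead in $X$ is dead in $X'$.

\begin{defn}
Let $g\in\{1,\dots,n,\infty\}$. A structure is a \emph{$g$-configuration} if it satisfies the following conditions:
\begin{enumerate}
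\item[(C1)] Every objection of level $0$ is dead.
\item[(C2)] The objection $(x;x,\dots,x)$ is live for each $x\in Y_n$.
\item[(C3)] If $s$ is a live link whose level is not $g$ and $(ys;\bar x)$ is live, then $(y;\bar x)$ is live.
\end{enumerate}
An objection is \emph{mandatory} if it has the form $(x|i;x,\dots,x)$, where the links $x_{i+1},\dots,x_n$ are live. It is \emph{$g$-mandatory} if in addition $g\notin\{i+1,\dots,n\}$.
\end{defn}

In a $g$-configuration, all $g$-mandatory objections are live by (C2) and (C3). Every $\infty$-configuration is a $g$-configuration for all $g$. In an $\infty$-configuration some level among $1,\dots,n$ has no live link, by (C1). For finite $g$, the chain is cut at level $g$ and there is no such restriction.

\begin{lem}\label{lem:completion}
Let $X_1,X_2$ be $g$-configurations that agree on their common links and objections, with $X_1=X_2$ if $g=\infty$. Let $S$ be a countable set of links including those of $X_1$ and $X_2$. Define a structure $X$ on $S$ by declaring live the live links and objections of $X_1$ and $X_2$ and the $g$-mandatory objections, and nothing else. Then $X$ is a $g$-configuration and $X_1,X_2\subseteq X$.
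\end{lem}

\begin{proof}
The links of $X_1$ keep their status. An objection of $X_1$ that is live in $X_2$ or is $g$-mandatory is already live in $X_1$. Thus, $X_1\subseteq X$, and similarly $X_2\subseteq X$. Condition (C2) is clear, and each of the three sets of objections declared live is closed under (C3). A $g$-mandatory objection of level $0$ can only exist if $g=\infty$. All its links would be live, so it would be a live objection of $X_1$, which is impossible. Hence, (C1) holds.
\end{proof}

We call $X$ the \emph{$g$-completion} of $X_1,X_2$ (or of $X_1$, if $X_1=X_2$) over $S$.

\begin{defn}\ 
\begin{enumerate}
\item A structure $X$ is \emph{ample} if for each finite set $F$ of its links and each $q<\omega$ there is a set $F^+$ of dead links of $X$, disjoint from $F$ and containing $q$ links of each level $1,\dots,n$, with the following property: every live objection whose links all lie in $F\cup F^+$, but not all in $F$, is mandatory.
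\item For finite $g$, a $g$-configuration $X$ is \emph{rich} if, whenever $X_0\subseteq X$ and $X_0\subseteq X_1$ for a finite $g$-configuration $X_1$, there is an isomorphism of $X_1$ onto a substructure of $X$ that is the identity on $X_0$.
\item Let $\mathsf K_\infty$ be the set of ample $\infty$-configurations. For finite $g$, let $\mathsf K_g$ be the set of rich $g$-configurations.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:exist}
Every $g$-configuration is a substructure of a member of $\mathsf K_g$, and all members of $\mathsf K_g$ are ample.
\end{lem}

\begin{proof}
If $g=\infty$, add infinitely many new links of each level and take the $\infty$-completion. The new links witness ampleness.

Let $g$ be finite. Given $X_0\subseteq X$ and $X_0\subseteq X_1$ as in the definition of richness, rename the links of $X_1$ outside $X_0$ so that they are not in $X$. The $g$-completion of $X,X_1$ then solves this extension problem. Up to isomorphism there are countably many such problems over a countable structure, and $g$-configurations are closed under unions of $\subseteq$-chains of length $\omega$. Thus, the usual bookkeeping yields a rich extension. To see that a rich $X$ is ample, let $X_0$ be its substructure on $F$, and let $X_1$ be the $g$-completion of $X_0$ over $F$ together with $q$ new links of each level.
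\end{proof}

\section{Windows}\label{sec:windows}

We next describe what can be seen of a structure by looking at a few short intervals of levels.

\begin{defn}
A \emph{window} is an interval $[a,b]$ of levels. A \emph{system} is a set $\W$ of pairwise disjoint windows, some of which are designated as \emph{open}. It is \emph{$g$-admissible} if no open window contains $g$, and $n$ lies in an open window $[a,n]$ with $a>0$, called the \emph{last} window. The \emph{full} system consists of the single open window $[0,n]$.
\end{defn}

\begin{defn}
A \emph{piece} $\cP$ of a structure $X$ over $\W$ specifies, for each window $[a,b]$ of $\W$:
\begin{itemize}
\item a finite set of paths of level $a$, called \emph{roots}, which contains the empty path if $a=0$;
\item a finite set of links with levels in $\{a+1,\dots,b\}$;
\item finite sets $T_1,\dots,T_k\subseteq Y_n$ of \emph{threads}.
\end{itemize}
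In this window, the \emph{paths} of $\cP$ are those of the form $ys_{a+1}\dots s_i$, where $a\le i\le b$, $y$ is a root, and $s_{a+1},\dots,s_i$ are links of $\cP$. If $b=n$, we require each $T_\ell$ to be the set of all paths of $\cP$ of level $n$. The \emph{shares} of $\cP$ are the $(\ell,i,x)$ with $a\le i\le b$ and $x\in T_\ell$. Its \emph{objections} are the $(y;x^1,\dots,x^k)$ with $y$ one of these paths and $x^\ell\in T_\ell$.

The \emph{generators} of $\cP$ are its roots, its links, and its threads in windows with $b<n$. Threads are regarded as different generators if they belong to different windows or to different $T_\ell$.
\end{defn}

Thus, a piece forgets how its roots, and its threads below the last window, are composed of links. The pieces over the full system are simply the finite substructures.

An \emph{embedding} $f$ of $\cP$ into a structure $X'$ consists of injections, for each window $[a,b]$, of the roots into the paths of $X'$ of level $a$, of the links into the links of $X'$ of the same levels, and, if $b<n$, of each $T_\ell$ into the paths of $X'$ of level $n$. It acts on paths by $f(ys_{a+1}\dots s_i)=f(y)f(s_{a+1})\dots f(s_i)$, which also gives its action on threads if $b=n$. It acts on shares and objections coordinatewise. The image $f(\cP)$ is a piece of $X'$, and $f^{-1}$ is an embedding of $f(\cP)$ into $X$.

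The links of $\cP$ and its objections in open windows are called \emph{visible}. We say that $f$ is \emph{monotone} if every visible link or objection with a live image is live. It is \emph{exact} if both $f$ and $f^{-1}$ are monotone.

\begin{lem}\label{lem:mand}
Let $\W$ be $g$-admissible, $\cP$ a piece of a $g$-configuration, and $f$ an embedding of $\cP$ such that each link with a live image is live. If an objection of $\cP$ in the last window has a mandatory image, then it is live.
\end{lem}

\begin{proof}
In the last window, $f$ is injective on paths and commutes with taking initial segments. Hence, the objection has the form $(x|i;x,\dots,x)$. The links $x_{i+1},\dots,x_n$ have live images, so they are live. Since $g$ is not in the last window, the objection is $g$-mandatory.
\end{proof}

Let $\cP\subseteq\cQ$ be pieces, $f$ an embedding of $\cP$, and $F^+$ a sufficiently large set of links, none of which is involved in a generator of $f(\cP)$. We extend $f$ \emph{freely} to $\cQ$ by giving each new generator its own links from $F^+$. A new link goes to a link from $F^+$, while a new root or thread goes to a path made entirely of links from $F^+$. A new root has positive level, so:
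\begin{equation}\label{fresh}
\text{each element or objection of $\cQ$ not in $\cP$ has an image involving a link from $F^+$.}
\end{equation}

The next two lemmas are the core of the proof. The first will handle the existential quantifier, and the second implication.

\begin{lem}[Extension]\label{lem:ext}
Let $\W$ be $g$-admissible, $\cP\subseteq\cQ$ pieces of a $g$-configuration, $f$ a monotone embedding of $\cP$ into an ample structure $X'$, and $F$ a finite set of links of $X'$. Then $f$ extends to a monotone embedding of $\cQ$ into $X'$ that sends each element not in $\cP$ to an element involving a link outside $F$.
\end{lem}

\begin{proof}
Enlarge $F$ so that it contains all links involved in the generators of $f(\cP)$. Take $F^+$ as in the definition of ampleness, and extend $f$ freely. By \eqref{fresh}, only monotonicity needs checking. It holds for links because those in $F^+$ are dead, and it holds for the objections of $\cP$ by assumption.

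Let $o$ be an objection of $\cQ$ that is not in $\cP$, and suppose that $f(o)$ is live. By \eqref{fresh} and ampleness, $f(o)$ is mandatory, say $f(o)=(x|i;x,\dots,x)$, and $x$ involves a link from $F^+$. Suppose $o$ is not in the last window. Then $x$ is the image of a generator, which must be a new one, so $x_n\in F^+$ is dead. As $i<n$, this contradicts that $f(o)$ is mandatory. Thus, $o$ is in the last window, and it is live by Lemma~\ref{lem:mand}.
\end{proof}

\begin{lem}[Lifting]\label{lem:lift}
Let $X$ be a $g$-configuration and $X'$ a $g'$-configuration. Suppose that either $\W$ is both $g$-admissible and $g'$-admissible, or $\W$ is the full system and $g=g'\ne\infty$. Let $f$ be a monotone embedding of a piece $\cP$ of $X$ into $X'$, and let $\cQ$ be a piece of $X'$ containing $f(\cP)$. Then there are $X_1\in\mathsf K_g$ with $X\le X_1$ and an exact embedding $h$ of $\cQ$ into $X_1$ such that $h$ extends $f^{-1}$ and sends no element outside $f(\cP)$ to an element of $X$.
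\end{lem}

\begin{proof}
By Lemma~\ref{lem:exist}, it suffices to find a $g$-configuration $X_1$ with the stated properties.

First suppose that $\W$ is admissible. Extend $f^{-1}$ freely to $h$, using finitely many links not in $X$, and let $X_1$ have these links together with those of $X$. Declare live in $X_1$ exactly the images of the live visible links and objections of $\cQ$ and the mandatory objections. Since the windows are disjoint, no link of level $a$ is live in $X_1$ for any window $[a,b]$. In particular, all mandatory objections of $X_1$ have their levels in the last window.

It follows that (C1) holds in $X_1$, as it does in $X'$. Condition (C2) is clear. We verify (C3) at all levels. The mandatory objections are closed under it. Let $o$ be a live objection of $\cQ$ in an open window $[a,b]$, and suppose that the path of $h(o)$ ends in a live link. Then the level of $o$ exceeds $a$, so $o=(ys;\bar x)$ for a live link $s$ of $\cQ$. Since $g'\notin[a,b]$, the objection $(y;\bar x)$ is live in $X'$, and hence its image is live. Thus, $X_1$ is an $\infty$-configuration.

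A link of $\cQ$ is live iff its image is. The same holds for visible objections, because by Lemma~\ref{lem:mand} an objection with a mandatory image is live. Therefore, $h$ is exact.

To see that $X\le X_1$, let $o$ be a link or objection of $X$ that is live in $X_1$. If $o=h(o')$ with $o'$ live and visible, then $o'$ lies in $f(\cP)$ by \eqref{fresh}. So $o'=f(o)$, and $o$ is live in $X$ by monotonicity. Otherwise $o$ is mandatory in $X_1$. The links witnessing this are live in $X$ by the case just treated, and their levels lie in the last window. Hence, $o$ is $g$-mandatory, and so live, in $X$. The final claim about $h$ follows from \eqref{fresh}.

Now let $\W$ be the full system. Rename the links of $\cQ$ so that $f$ is the identity and the links of $\cQ$ outside $\cP$ are not in $X$. Then $\cP\le\cQ$. Let $X_1$ be the $g$-completion of $\cQ$ over the links of $X$ and $\cQ$, and let $h$ be the inclusion. A link or objection of $X$ that is live in $\cQ$ belongs to $\cP$ and is live there. Consequently, an objection of $X$ that is $g$-mandatory in $X_1$ is $g$-mandatory in $X$. Thus, $X\le X_1$.
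\end{proof}

\section{Kripke models}\label{sec:models}

To obtain constant domains, we let the worlds name their elements by members of one fixed set. The \emph{sort} of an element records its level and whether it is a link, a path, or an $\ell$-share (and for which $\ell$). Let $\Omega$ be the disjoint union of $\{0,\dots,n\}$ and of an uncountable set of \emph{names} for each sort. As members of $\Omega$, the numbers $0,\dots,n$ are called \emph{positions}. The position $i$ has level $i$ and is the only member of its own sort.

\begin{defn}\ 
\begin{enumerate}
\item A \emph{$g$-world} is a triple $w=(X_w,\nu_w,\kappa_w)$, where $X_w\in\mathsf K_g$, $\nu_w$ is a sort-preserving injection of the elements of $X_w$ into $\Omega$, and $\kappa_w$ is a level, called the \emph{counter}.
\item We set $w\le v$ iff $X_w\le X_v$, $\nu_w\subseteq\nu_v$, and $\kappa_w\le\kappa_v$.
\item The frame $\fF_g$ consists of the $g$-worlds and a new greatest point $\top$. It has the constant domain $\Omega$.
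\end{enumerate}
\end{defn}

From now on, the word \emph{world} excludes $\top$. A name is \emph{present} at $w$ if it is in the range of $\nu_w$, and \emph{absent} otherwise. We identify a present name with the element it names. Each world has uncountably many absent names of each sort.

\begin{defn}
The model $\fB=\fB_{k,n}$ on $\fF_\infty$ is defined as follows. At $\top$, the letters of $J_k$ hold of all tuples. At a world $w$, the letter $\R$ is false and:
\begin{itemize}
\item $\C_p(i)$ holds iff $i$ is a position with $i\le\kappa_w$ and $i\equiv p\pmod2$;
\item $\Done(c)$ holds iff $c$ is a position less than $\kappa_w$ or a dead link of $X_w$;
\item $\Link(i,c)$ holds iff $i$ is a position and $c$ is a link of $X_w$ of level $i$, and similarly for $\Path(i,c)$;
\item $\Obj(y,\bar u)$ holds iff $y$ is a path of $X_w$ of some level $i$ and each $u_\ell$ is a share $(\ell,i,x^\ell)$ of $X_w$;
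\item $\Dead(y,\bar u)$ holds iff in addition the objection $(y;x^1,\dots,x^k)$ is dead.
\end{itemize}
All other letters are false everywhere.
\end{defn}

This valuation is hereditary by the definition of $\le$.

\begin{prop}\label{prop:refute}
For each $n\ge2$, the model $\fB_{k,n}$ refutes $J_k$.
\end{prop}

\begin{proof}
We show that $\Phi$ is forced everywhere. The point $\top$ forces all subformulas of $J_k$, so only worlds need attention. Sentence \eqref{ax1} holds because $\R$ is true only at $\top$. Sentence \eqref{ax2} holds because, of two distinct positions $\le\kappa_w$, one is less than $\kappa_w$.

For \eqref{ax3}, let $w\Vdash\C_p(i)$. If $i=n$, then $w\Vdash\End(n)$. Indeed, for a path $y$ of level $n$ take $u_\ell=(\ell,n,y)$. By (C2), $\Dead(y,\bar u)$ holds only at $\top$.

Let $i<n$ and $j=i+1$. Any world $v\ge w$ that does not force $\Done(i)$ has $\kappa_v=i$. Raising the counter to $j$ shows that $v\not\Vdash\C_{1-p}(j)\to\Done(j)$. It remains to check $\Step(i,j)$.

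For its first conjunct, let $v$ be a world. Add to $X_v$ a new link of level $j$, make it the only live link, and make the mandatory objections the only live ones. Since $n\ge2$, the result is an $\infty$-configuration. It is $\ge X_v$, because the objections of $X_v$ that are still live are those required by (C2). Using Lemma~\ref{lem:exist} and extending the naming, we obtain a world above $v$ with a live link of level $j$. Thus, $\forall s\,(\Link(j,s)\to\Done(s))$ is forced only at $\top$.

For the second conjunct, given $s$ and $y$ take $z=ys$, and given $u_\ell=(\ell,j,x^\ell)$ take $u'_\ell=(\ell,i,x^\ell)$. The required implication holds at all later worlds by (C3).

Finally, the structure with no links is an $\infty$-configuration, so by Lemma~\ref{lem:exist} there is a world $w$ with $\kappa_w=0$. It forces $\C_0(0)$, and by (C1) it forces $\Start(0)$. But $w\not\Vdash\Done(0)$.
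\end{proof}

\section{Locality}\label{sec:local}

A system $\W$ \emph{covers} a name of level $i$ if $i$ lies in a window, which in the case of a link name must also contain $i-1$. Positions are always covered. If $\W$ covers all entries of a tuple $\bar e$ from $\Omega$ and $w$ is a world, let $\cP(w,\bar e)$ be the least piece of $X_w$ over $\W$ that contains the present entries of $\bar e$. Explicitly, in a window $[a,b]$ a link contributes itself, and a path $y$ contributes the root $y|a$ and its links of level greater than $a$. A share $(\ell,i,x)$ contributes the thread $x\in T_\ell$ if $b<n$, and it contributes as the path $x$ if $b=n$.

\begin{defn}
Let $w$ be a $g$-world, $w'$ a $g'$-world, and $\bar e,\bar e'$ tuples of the same length covered by $\W$. We write $(w,\bar e)\preceq_\W(w',\bar e')$ if:
\begin{enumerate}
\item $\kappa_w\le\kappa_{w'}$;
\item corresponding entries have the same sort, and $e_p=e_q$ iff $e'_p=e'_q$;
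\item there is a monotone embedding $f$ of $\cP=\cP(w,\bar e)$ into $X_{w'}$ such that $f(e_p)=e'_p$ whenever $e_p$ is present at $w$, and $e'_p$ does not name an element of $f(\cP)$ whenever $e_p$ is absent at $w$.
\end{enumerate}
We write $\approx_\W$ if $\preceq_\W$ holds in both directions.
\end{defn}

The embedding $f$ is determined by the entries, and $f(\cP)\subseteq\cP(w',\bar e')$. We say that $\W'$ \emph{refines} $\W$ if each window of $\W'$ is contained in a window of $\W$, and each open window in an open one.

\begin{lem}\label{lem:basic}\ 
\begin{enumerate}
\item The relation $\preceq_\W$ is transitive, and $w\le v$ implies $(w,\bar e)\preceq_\W(v,\bar e)$.
\item Let $(w,\bar e)\preceq_\W(w',\bar e')$. Let $\bar d,\bar d'$ be obtained from $\bar e,\bar e'$ by selecting the same indices, possibly with repetitions. If $\W'$ refines $\W$ and covers $\bar d$, then $(w,\bar d)\preceq_{\W'}(w',\bar d')$.
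\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ and $f'$ be consecutive witnessing embeddings, with domains $\cP$ and $\cP'$. Then $f'f$ is monotone and maps the present entries correctly. Let $e_p$ be absent. If $e'_p$ is absent, then $e''_p$ is not in $f'(\cP')$. If $e'_p$ is present, then it is not in $f(\cP)$, so $e''_p=f'(e'_p)$ is not in $f'f(\cP)$. For the second claim, use the inclusion map.

(2) All elements, threads, and visible objections of the piece of $\bar d$ over $\W'$ belong to the piece of $\bar e$ over $\W$, and these objections are visible there. Thus, the witnessing embedding restricts.
\end{proof}

\begin{lem}\label{lem:bf}
Let $\W$ be $g$-admissible and $g'$-admissible, and let $(w,\bar e)\preceq_\W(w',\bar e')$ for a $g$-world $w$ and a $g'$-world $w'$.
\begin{enumerate}
\item For each $c\in\Omega$ covered by $\W$ there is $c'$ with $(w,\bar ec)\preceq_\W(w',\bar e'c')$.
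\item For each $c'\in\Omega$ covered by $\W$ there is $c$ with $(w,\bar ec)\preceq_\W(w',\bar e'c')$.
\item There is a $g$-world $v\ge w$ with $(v,\bar e)\approx_\W(w',\bar e')$.
\end{enumerate}
Statement (3) also holds if $\W$ is the full system and $g=g'\ne\infty$.
\end{lem}

\begin{proof}
Let $f$ and $\cP$ witness the assumption. In (1) and (2), a position is answered by itself, and an entry of one tuple by the corresponding entry of the other. So suppose that the given member of $\Omega$ is neither.

(1) If $c$ is absent, let $c'$ be an absent name of the same sort that does not occur in $\bar e'$. If $c$ is present, apply Lemma~\ref{lem:ext} to $\cQ=\cP(w,\bar ec)$, with $F$ the set of links involved in the present entries of $\bar e'$, and put $c'=f(c)$. If $e_p$ is absent, then $e'_p$ is not in $f(\cP)$, and by the choice of $F$ it is not in $f(\cQ)$ either. Since $f$ is injective, it follows that $c'$ does not occur in $\bar e'$.

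(2) If $c'$ names an element of $f(\cP)$, let $c=f^{-1}(c')$. Otherwise let $c$ be an absent name of the same sort that does not occur in $\bar e$. In both cases $f$ is still a witness.

(3) Apply Lemma~\ref{lem:lift} to $\cQ=\cP(w',\bar e')$ to obtain $X_1$ and $h$. If $e_p$ is present at $w$, then $h(e'_p)=e_p$. If $e_p$ is absent at $w$ and $e'_p$ is present at $w'$, then $h(e'_p)$ is not an element of $X_w$, and we give it the name $e_p$. This is well defined and injective because the two tuples satisfy the same equalities. Give the remaining new elements unused names that do not occur in $\bar e$, and set the counter to $\kappa_{w'}$. For the resulting world $v$ we have $\cP(v,\bar e)=h(\cQ)$, and $h$, $h^{-1}$ are the required witnesses.
\end{proof}

We now specify the systems to be used.

\begin{defn}
Let $Z$ be a set of levels containing $0$ and $n$, and let $r\ge1$. The windows of $\W^Z_r(\bar e)$ are the maximal intervals consisting of levels at distance at most $r$ from $0$, from $n$, or from the level of an entry of $\bar e$. A window is open iff it meets $Z$. We write $(w,\bar e)\preceq^Z_r(w',\bar e')$ for $\preceq_\W$ with $\W=\W^Z_r(\bar e)$.
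\end{defn}

Let $r_0=1$ and $r_{d+1}=3r_d+1$. Given $N$, put $K=(N+2)(2r_N+1)$. If $\bar e$ has at most $N$ entries and $r\le r_N$, then no window of $\W^Z_r(\bar e)$ has more than $K$ levels. Consequently, all these systems are $g$-admissible provided that
\begin{equation}\label{size}
n\ge K,\text{ and either }g=\infty\text{ or }g\text{ is at distance at least }K\text{ from each level in }Z.
\end{equation}

\begin{defn}
Consider two models with hereditary valuations, one on $\fF_g$ and one on $\fF_{g'}$, and fix a tuple $\bar c$. An intuitionistic formula $\psi$ is \emph{$(Z,r)$-local over $\bar c$} if the following two conditions hold, where $\bar e,\bar e'$ list values of the free variables of $\psi$:
\begin{enumerate}
\item The truth value of $\psi(\bar e)$ at $\top$ depends neither on $\bar e$ nor on the model.
\item If $w$ is a world of either model, $w'$ is a world of the other, $(w,\bar c\bar e)\preceq^Z_r(w',\bar c\bar e')$, and $w\Vdash\psi(\bar e)$, then $w'\Vdash\psi(\bar e')$.
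\end{enumerate}
\end{defn}

By Lemma~\ref{lem:basic}(2), locality is preserved by increasing $r$, and (2) continues to hold if $\bar e,\bar e'$ list values of additional variables.

\begin{prop}\label{prop:local}
Suppose that \eqref{size} holds for both $g$ and $g'$. Let $\psi$ have quantifier depth at most $d$, where $m+d\le N$, and suppose that the length of $\bar c$ plus the number of variables in $\psi$ is at most $N$. If the atomic subformulas of $\psi$ are $(Z,r_m)$-local over $\bar c$, then $\psi$ is $(Z,r_{m+d})$-local over $\bar c$.
\end{prop}

\begin{proof}
We argue by induction on $\psi$. Condition (1) is immediate, as is condition (2) for $\bot,\wedge,\vee$. To shorten the notation, we absorb $\bar c$ into $\bar e$ and $\bar e'$.

Let $\psi=\chi_1\to\chi_2$ and $w\Vdash\psi(\bar e)$, and suppose that $v'\ge w'$ forces $\chi_1(\bar e')$. If $v'=\top$, then it forces $\chi_2(\bar e')$ by condition (1), since $w\le\top$. Otherwise $(w,\bar e)\preceq^Z_{r_{m+d}}(v',\bar e')$ by Lemma~\ref{lem:basic}(1). By Lemma~\ref{lem:bf}(3), there is $v\ge w$ for which $(v,\bar e)$ and $(v',\bar e')$ are related in both directions. The induction hypothesis gives $v\Vdash\chi_1(\bar e)$, so $v\Vdash\chi_2(\bar e)$, and hence $v'\Vdash\chi_2(\bar e')$.

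For the quantifiers, put $r=r_{m+d-1}$ and assume that $(w,\bar e)\preceq^Z_{3r+1}(w',\bar e')$. We claim that for each $c$ there is $c'$, and for each $c'$ there is $c$, such that $(w,\bar ec)\preceq^Z_r(w',\bar e'c')$. Let $i$ be the level of the given member of $\Omega$, and let $H$ consist of $0$, $n$, and the levels of the entries of $\bar e$.

If $i$ is at distance at most $2r+1$ from $H$, then $\W^Z_{3r+1}(\bar e)$ covers the given member and is refined by $\W^Z_r(\bar ec)$. We apply Lemma~\ref{lem:bf}(1) or (2) to the former system, and then Lemma~\ref{lem:basic}(2).

Otherwise, $\W^Z_r(\bar ec)$ consists of $\W^Z_r(\bar e)$ and the additional window $[i-r,i+r]$, in which the piece of $\bar e$ is empty. Therefore, by Lemma~\ref{lem:basic}(2), $(w,\bar e)\preceq_\W(w',\bar e')$ for $\W=\W^Z_r(\bar ec)$, and we apply Lemma~\ref{lem:bf}(1) or (2) to this system. This proves the claim.

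Since the domain is constant, $\exists x\chi$ is forced at a world iff some instance is, and $\forall x\chi$ is forced iff all instances are. Thus, both cases follow from the claim and the induction hypothesis.
\end{proof}

\section{Non-finite axiomatizability}\label{sec:main}

We first show that, for finite $g$, the frame $\fF_g$ carries models of $\QGrz$, even though it is not Noetherian. In the next lemma, $\preceq$ and $\approx$ refer to the full system, and a \emph{type} is an $\approx$-class.

\begin{lem}\label{lem:good}
Let $g$ be finite, $\bar c$ a tuple, and $\fG$ a model on $\fF_g$. Suppose that, for each letter $A$, the truth value of $A(\bar a)$ at $\top$ does not depend on $\bar a$, and its truth value at a world $w$ depends only on the type of $(w,\bar c\bar a)$. Then $\fG$ is stabilizing.
\end{lem}

\begin{proof}
We show by induction that every modal formula has these two properties. The first is clear. For the second, let $(w,\bar e)\approx(w',\bar e')$, where both tuples begin with $\bar c$. Then the same entries are present on both sides, and the witnessing embedding $f$ is an isomorphism between finite substructures.

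For the quantifiers we need, given $c$, some $c'$ with $(w,\bar ec)\approx(w',\bar e'c')$. If $c$ is a position, an entry, or absent, we choose $c'$ as in Lemma~\ref{lem:bf}(1). Otherwise we use the richness of $X_{w'}$ to extend $f$ to an isomorphism of $\cP(w,\bar ec)$ onto a substructure of $X_{w'}$, and put $c'=f(c)$. For the modality, let $v'\ge w'$. If $v'=\top$, it is matched by $\top$. Otherwise $(w,\bar e)\preceq(v',\bar e')$, so Lemma~\ref{lem:bf}(3) gives $v\ge w$ with $(v,\bar e)\approx(v',\bar e')$. By symmetry, this completes the induction.

For tuples $\bar e$ of a fixed length there are only finitely many types. Indeed, a type is determined by the counter, the sorts and equalities of the entries, which entries are present, and the isomorphism type of a structure with at most $n|\bar e|$ links and these entries distinguished. The types are partially ordered by $\preceq$.

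Now let $\theta(\bar a)$ be true at a point $w$. If it is true at $\top$, then $\top$ is as required in the definition of a stabilizing model. If not, choose a world $v\ge w$ satisfying $\theta(\bar a)$ for which the type of $(v,\bar c\bar a)$ is maximal. Suppose that $v\le v_1\le v_2$ and $v_2\models\theta(\bar a)$. By Lemma~\ref{lem:basic}(1) and maximality, $\bar c\bar a$ has the same type at $v$, $v_1$, and $v_2$. Hence, $v_1\models\theta(\bar a)$. Thus, $v\models\Box(\neg\theta(\bar a)\to\Box\neg\theta(\bar a))$.
\end{proof}

The bound on width enters only in the following proposition.

\begin{prop}\label{prop:instances}
Let $\varphi\in\rho\QGrz^\top$ be a sentence of width at most $k$, and let $\varphi^*$ be a substitution instance of $\varphi$. Then, for all sufficiently large $n$, the universal closure of $\varphi^*$ is forced everywhere in $\fB_{k,n}$.
\end{prop}

\begin{proof}
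Let $\varphi^*$ arise by substituting $\alpha_A(\bar x,\bar z)$ for each letter $A(\bar x)$ of $\varphi$, where $\bar z$ lists all the parameters. Let $d$ be the quantifier depth of $\varphi$, and let $m$ bound the quantifier depths of the $\alpha_A$. Choose $N\ge m+d$ exceeding the length of $\bar z$ plus the total number of variables in $\varphi$ and the $\alpha_A$. Let $K$ be as in \eqref{size}, and let $n\ge2K(N+2)$.

Fix values $\bar c$ for $\bar z$, and let $Z$ consist of $0$, $n$, and the levels of the entries of $\bar c$. At most $(N+2)(2K-1)$ levels are at distance less than $K$ from $Z$. Therefore, some finite $g$ satisfies \eqref{size}. Put $r=r_m$.

\underline{\textbf{Step 1}}: The substituted formulas are local in $\fB$.

Let $Z^*$ be the set of all levels, so that all windows of $\W^{Z^*}_1(\bar e)$ are open. Take both models to be $\fB$. By inspection of the valuation, every atomic formula is $(Z^*,1)$-local over the empty tuple. For $\Dead$, note that the arguments have the same level, so the objection they represent is a visible objection of their piece. By Proposition~\ref{prop:local}, each $\alpha_A$ is $(Z^*,r)$-local over the empty tuple.

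\underline{\textbf{Step 2}}: Two models for $\varphi$.

Let $\fB^*$ be the model on $\fF_\infty$ in which $A(\bar a)$ holds at a point iff that point forces $\alpha_A(\bar a,\bar c)$ in $\fB$. We must show that $\varphi$ is forced everywhere in $\fB^*$.

Define a model $\fG$ on $\fF_g$ as follows. At $\top$, the letter $A$ has the same truth value as at $\top$ in $\fB^*$. At a $g$-world $w'$, let $A(\bar a')$ hold iff there are an $\infty$-world $w$ and a tuple $\bar a$ such that
\[
(w,\bar c\bar a)\preceq^Z_r(w',\bar c\bar a')\quad\text{and}\quad w\Vdash\alpha_A(\bar a,\bar c)\text{ in }\fB.
\]
In both models, the letters not in $\varphi$ are false everywhere.

The valuation of $\fG$ is hereditary, by Lemma~\ref{lem:basic}(1) and heredity in $\fB$. Every system refines the full one, so by Lemma~\ref{lem:basic} the hypothesis of Lemma~\ref{lem:good} is satisfied. Thus, $\fG$ is a stabilizing model with a constant domain and a greatest point. Since $\varphi^t\in\QGrz^\top$, the sentence $\varphi$ is forced everywhere in $\fG$.

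\underline{\textbf{Step 3}}: The atomic subformulas of $\varphi$ are $(Z,r)$-local over $\bar c$ for $\fB^*$ and $\fG$.

The condition at $\top$, and preservation from $\fB^*$ to $\fG$, hold by the definition of $\fG$. For the other direction, let $A(\bar a')$ be an instance of an atomic subformula of $\varphi$ that holds at $w'$ in $\fG$, as witnessed by $w$ and $\bar a$. Suppose that $(w',\bar c\bar a')\preceq^Z_r(v,\bar c\bar b)$ for an $\infty$-world $v$. By transitivity,
\[
(w,\bar c\bar a)\preceq^Z_r(v,\bar c\bar b).
\]
Since $\varphi$ has width at most $k$, the tuple $\bar a$ has at most $k$ distinct entries. A window of $\W^Z_r(\bar c\bar a)$ that is not open contains neither $0$, nor $n$, nor the level of an entry of $\bar c$. In such a window, therefore, the roots of $\cP(w,\bar c\bar a)$ come from the paths in $\bar a$, and the threads in $T_\ell$ come from the $\ell$-shares in $\bar a$. An objection requires a root and a member of each of $T_1,\dots,T_k$, and hence $k+1$ distinct entries. So the piece has no objections in this window.

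Consequently, the witnessing embedding remains monotone when all windows are declared open; that is, $(w,\bar c\bar a)\preceq^{Z^*}_r(v,\bar c\bar b)$. By Step 1, $v\Vdash\alpha_A(\bar b,\bar c)$ in $\fB$, so $A(\bar b)$ holds at $v$ in $\fB^*$.

\underline{\textbf{Step 4}}: Transfer.

By Step 3 and Proposition~\ref{prop:local}, $\varphi$ is $(Z,r_{m+d})$-local over $\bar c$ for $\fB^*$ and $\fG$. Let $w$ be an $\infty$-world. Since $X_w$ is a $g$-configuration, it is a substructure of a member of $\mathsf K_g$ by Lemma~\ref{lem:exist}. Extend $\nu_w$ to the new elements using names that do not occur in $\bar c$, and keep the counter. The resulting $g$-world $w'$ satisfies $(w',\bar c)\preceq^Z_{r_{m+d}}(w,\bar c)$. By Step 2, $w'\Vdash\varphi$ in $\fG$. Thus, $w\Vdash\varphi$ in $\fB^*$. By heredity, $\top$ forces $\varphi$ as well.
\end{proof}

We are now ready to prove the main result.

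\begin{thm}\label{thm:main}
Let $k\ge1$, and let $\Gamma_k$ be the set of formulas of width at most $k$ in $\rho\QGrz^\top$. Then $J_k\in\rho\QGrz$, but $J_k\notin\IQC+\Gamma_k$.
\end{thm}

\begin{proof}
The first claim is Theorem~\ref{thm:provable}. Suppose that $J_k\in\IQC+\Gamma_k$. The set $\Gamma_k$ is closed under taking universal closures. Therefore, $J_k$ is derivable in $\IQC$ from the universal closures of finitely many substitution instances of sentences in $\Gamma_k$. By Proposition~\ref{prop:instances}, all of these are forced everywhere in $\fB_{k,n}$ once $n$ is large enough. Hence, so is $J_k$, contradicting Proposition~\ref{prop:refute}.
\end{proof}

The following consequence includes Theorem~\ref{thm:intro}.

\begin{cor}\label{cor:hier}
Let $\mathbf M$ be a predicate modal logic with $\QGrz\subseteq\mathbf M\subseteq\QGrz^\top$, and let $\mathbf L_k$ be axiomatized over $\IQC$ by the formulas of width at most $k$ in $\rho\mathbf M$.
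\begin{enumerate}
\item $\mathbf L_1\subsetneq\mathbf L_2\subsetneq\mathbf L_3\subsetneq\cdots$, and the union of this chain is $\rho\mathbf M$.
\item The logic $\rho\mathbf M$ has no axiomatization by formulas with a bounded number of variables, and none by formulas whose predicate letters have bounded arity. In particular, it is not finitely axiomatizable.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $J_k\in\mathbf L_{k+1}\setminus\mathbf L_k$, which gives (1). Each kind of axiomatization in (2) has bounded width, and so would give $\rho\mathbf M=\mathbf L_k$ for some $k$.
\end{proof}

Theorem~\ref{thm:main} also restricts the companions of familiar logics, with no upper bound on the modal logic.

\begin{cor}\label{cor:none}
Let $\mathbf L=\IQC+\Gamma$, where $\Gamma\subseteq\rho\QGrz^\top$ has bounded width. Then no extension of $\QGrz$ is a modal companion of $\mathbf L$. This applies whenever $\Gamma$ consists of any of the following:
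\begin{enumerate}
\item the constant domain axiom $\forall x(A(x)\vee q)\to\forall xA(x)\vee q$;
\item Kuroda's formula $\forall x\neg\neg A(x)\to\neg\neg\forall xA(x)$;
\item theorems of the propositional logic $\mathbf{IPC}+(\neg q\vee\neg\neg q)$.
\end{enumerate}
\end{cor}

\begin{proof}
The intuitionistic fragment of an extension of $\QGrz$ contains every $J_k$, while $\mathbf L$ omits $J_k$ for large $k$. The listed formulas have width at most $1$, and their translations are valid on all constant domain frames with a greatest point.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have established the following.
\begin{enumerate}
\item The intuitionistic fragment of $\QGrz$ is the union of a hierarchy, indexed by width, which is strict at every level. Thus, Pankratyev's claim fails, and it cannot be repaired by adding finitely many axioms to $\IQC$.
\item The same is true of every logic between $\QGrz$ and $\QGrz^\top$. In particular, adding the Barcan formula or the axiom of $\mathbf{Grz.2}$ does not help.
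\item In contrast with the propositional case, the passage from extensions of $\QGrz$ to their intuitionistic fragments does not preserve finite axiomatizability.
\end{enumerate}

Several questions remain. The logic $\rho\QGrz$ is recursively enumerable, and hence recursively axiomatizable, but we do not know a transparent axiomatization. By Corollary~\ref{cor:hier}, one would have to contain formulas of unbounded width, such as the $J_k$. We do not claim that these, together with the formula of Example~\ref{exm:two}, are sufficient.

Our construction relies on links dying independently of each other, so it does not apply to the logic $\mathbf{QGrz.3}$. It would be interesting to know whether $\rho\mathbf{QGrz.3}$ is finitely axiomatizable.

Finally, $\rho\QGrz$ agrees with $\IQC$ on one-variable formulas by \cite{BK24}, and Example~\ref{exm:two} shows that it does not on two-variable formulas. Is the logic axiomatized by the two-variable formulas in $\rho\QGrz$ finitely axiomatizable?

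\end{document}
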